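\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{natbib}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fine}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title[Nonnegative self-similar solutions for Maxwell molecules]{Nonnegative self-similar solutions with finite energy of the Boltzmann equation for Maxwell molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the sign of the isotropic, finite-energy, self-similar solutions of the elastic Boltzmann equation for Maxwell molecules, with or without angular cutoff. Bobylev and Cercignani studied such solutions with power-like tails, and left their positivity open. We prove that for every non-integer $p>1$ the solution of order $p$ is a strictly positive probability density for all large times, provided its amplitude has the right sign, and that its tail is of order $|v|^{-d-2p}$. For the opposite sign, or for integer $p$, it is never nonnegative. We then determine all the pairs (relaxation rate, tail index) that a nonnegative self-similar solution can have. If all its moments are finite, the solution has the rate of the Bobylev--Krook--Wu solution, and its Laplace transform is bounded below by that of the latter. The two coincide if the scattering is isotropic in three dimensions and, for a general kernel, if the Laplace transform does not exceed the Maxwellian one.
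\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We consider the spatially homogeneous Boltzmann equation for Maxwell molecules,
\begin{equation}\label{boltz}
\frac{\partial f}{\partial t}(v,t)=\int_{\R^d\times S^{d-1}} b\Big(\frac{v-w}{|v-w|}\cdot\omega\Big)\{f(v',t)f(w',t)-f(v,t)f(w,t)\}\,dw\,d\omega ,
\end{equation}
where $v',w'=\frac12(v+w\pm|v-w|\omega)$. Its self-similar solutions have been studied since \cite{Bob75} and \cite{KW76} found the explicit one that is now called the BKW solution. Surveys are given in \cite{Ernst81} and \cite{Bob84}. Later developments, mostly about infinite energy or inelastic collisions, include \cite{BC02,BC03}, \cite{BG06}, \cite{BCG09} and \cite{MYZ17}. Self-similar solutions are easy to produce in Fourier variables. The difficulty is to decide which of them are probability distributions, and this is the problem studied here.

Let $f(\cdot,t)$ be an isotropic probability distribution, and write its Fourier transform at $k$ as $\phi(x,t)$, with $x=|k|^2/2$. Bobylev's identity turns (\ref{boltz}) into
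\begin{equation}\label{bob}
\frac{\partial \phi}{\partial t}(x,t)=\int_{(0,1)}\{\phi(sx,t)\phi((1-s)x,t)-\phi(x,t)\}\,G(ds).
\end{equation}
Here $G$ is the image of $b(e\cdot\omega)d\omega$ under $s=(1-e\cdot\omega)/2$, for any unit vector $e$, symmetrized with respect to $s\mapsto 1-s$. We always understand (\ref{boltz}) in the form (\ref{bob}). Throughout the paper, $d\geq1$ and $G$ is any nonzero measure on $(0,1)$, invariant under $s\mapsto1-s$, such that
\begin{equation}\label{hyp}
\int (s(1-s))^\eta\, G(ds)<+\infty\qquad\text{for some }\eta\in(0,1).
\end{equation}
This covers all integrable kernels, the inverse fifth power force (any $\eta>1/4$ will do) and, for $d=1$, Kac's model. Isotropic scattering in $\R^3$ corresponds to a multiple of the Lebesgue measure.

The rest of this section fixes the terminology and recalls some known facts. The new results are stated in Section \ref{s2}, and compared there with earlier work. Section \ref{s3} contains the main steps of the arguments, which concern the equation satisfied by a self-similar profile. The proofs of the theorems are completed in the Appendix.

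\subsection{Self-similar solutions}
Equation (\ref{bob}) is invariant under dilations of $x$ and under multiplication by $e^{-\theta x}$. The associated self-similar solutions are of the form $e^{-\theta x}\psi(xe^{-\mu t})$, with $\psi(0)=1$ and $\mu\neq0$. If the energy is finite, its conservation forces $\psi'(0)=0$. Then $\theta$ is the temperature, which we normalize to one. The function
\begin{equation}\label{ss}
\phi(x,t)=e^{-x}\psi(xe^{-\mu t})
\end{equation}
solves (\ref{bob}) if and only if
\begin{equation}\label{prof}
\CN[\psi](x):=\mu x\psi'(x)+\int\{\psi(sx)\psi((1-s)x)-\psi(x)\}\,G(ds)=0 .
\end{equation}
The integral converges absolutely when $\psi\in C^1[0,+\infty)$ and $\psi(0)=1$. Equation (\ref{prof}) is invariant under dilations. Let $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ denote the Maxwellian.

\begin{definition}
A \emph{profile with rate $\mu\ne0$} is an isotropic probability measure $F\neq M$ on $\R^d$, with $\int|v|^2F(dv)=d$, whose Fourier transform $\phi(x)$ is such that $\psi(x)=e^x\phi(x)$ solves {\rm(\ref{prof})}. Its \emph{tail index} is
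\[
\sigma:=\sup\Big\{q\geq 1:\int|v|^{2q}F(dv)<+\infty\Big\}\in[1,+\infty].
\]
\end{definition}

Finiteness of the energy implies $\psi\in C^1[0,+\infty)$, so the definition makes sense. If a nonstationary solution (\ref{ss}) is a characteristic function at one instant, its value at that instant is the transform of a profile. When $\mu>0$ it is then a characteristic function at all later times, since
\begin{equation}\label{ou}
\phi(x,t+\tau)=e^{-(1-e^{-\mu\tau})x}\,\phi(xe^{-\mu\tau},t).
\end{equation}
In other words, the Boltzmann flow moves a profile exactly as the Ornstein--Uhlenbeck flow does.

Put $V=\psi-1$. Then (\ref{prof}) reads
\begin{equation}\label{profV}
\CL V+B(V,V)=0,
\end{equation}
where
\begin{align*}
\CL u(x)&:=\mu xu'(x)+\int\{u(sx)+u((1-s)x)-u(x)\}\,G(ds),\\
B(u,w)(x)&:=\int u(sx)w((1-s)x)\,G(ds).
\end{align*}
The form $B$ is symmetric. On powers, $\CL x^q=h(q)x^q$ and $B(x^a,x^b)=H(a,b)x^{a+b}$, with
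\[
h(q):=\mu q-\lambda(q),\qquad H(a,b):=\int s^a(1-s)^bG(ds),
\]
\[
\lambda(q):=\int\{1-s^q-(1-s)^q\}G(ds)=2\int(s-s^q)G(ds).
\]

\subsection{Some classical facts}
By (\ref{hyp}), $\lambda$ is holomorphic for $\re q>\eta$. It is strictly concave on the real half-line, $\lambda(1)=0$, and $\lambda(q)/q\to0$ as $q\to+\infty$ by dominated convergence. Hence $h$ is strictly convex and has at most two real zeros. Moreover $\lambda(2)=2\mu_B$ and $\lambda(3)=3\mu_B$, where
\[
\mu_B:=\int s(1-s)G(ds).
\]
These remarks give the following well-known picture; see \cite{Bob84}.

\smallskip
($F_1$) {\it The function $\lambda(q)/q$ increases strictly from $0$ to its maximum $\mu_*$ on an interval $[1,p_*]$, and then decreases strictly to $0$. One has $2<p_*<3$. For $0<\mu<\mu_*$ the function $h$ has exactly two zeros in $[1,+\infty)$, both simple, one on each side of $p_*$. For $\mu=\mu_B$ they are $2$ and $3$.}
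\smallskip

For $0<\mu\leq\mu_*$ we write $p^+$ for the largest real zero of $h$. The next fact, due to \cite{Bob75} and \cite{KW76}, is checked by substitution.

\smallskip
($F_2$) {\it For $\mu=\mu_B$ and every real $a$, the function $(1-ax)e^{ax}$ solves {\rm(\ref{prof})}. For $0<a\leq2/(d+2)$ it corresponds to the profile $F_a$ with density
\[
(2\pi K)^{-d/2}e^{-|v|^2/2K}\Big(1-\frac{ad}{2K}+\frac{a|v|^2}{2K^2}\Big),\qquad K=1-a .
\]}

We shall also use Landau's theorem; see Theorem 5b in Chapter II of \cite{Widder}.

\smallskip
($F_3$) {\it If the Laplace transform of a positive measure on $[0,+\infty)$ has a finite abscissa of convergence, it has no holomorphic continuation to a neighbourhood of that real point.}

\section{Statement of the new results}\label{s2}

We pursue three aims. The first is to decide the sign of the solutions given by series in powers of $x^p$. The second is to list the rates and the tails of all profiles. The third is to compare the profiles having all moments finite with the BKW ones.

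\subsection{Positivity of the solutions with power-like tails}
Fix $p>1$ and $c\neq0$, and put $\mu=\lambda(p)/p$, so that $h(p)=0$. One looks for a solution of (\ref{profV}) in the form
\begin{equation}\label{series}
\psi_{p,c}=1+\sum_{n\geq1}V_n,\qquad V_1(x)=cx^p,\qquad \CL V_n=-\sum_{j=1}^{n-1}B(V_j,V_{n-j})\quad(n\geq2).
\end{equation}
If $h(np)\neq0$ for all $n\geq2$, we take $V_n(x)=u_nx^{np}$, and the coefficients $u_n$ are uniquely determined. These are the classical self-similar series. For the countably many \emph{resonant} values of $p$, for which $np=p^+$ for some $n\geq2$, logarithmic terms are needed. Proposition \ref{p:series} constructs $\psi_{p,c}$ in both cases.

Finite-energy solutions of this kind, and their role in the large-time behaviour, are studied in \cite{BC03}. Positivity is proved there for inelastic collisions, while the elastic solutions are presented as not necessarily positive. Our first theorem settles the elastic case. Put
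\[
\kappa_p:=\frac{2^p\,\Gamma(p+d/2)}{\pi^{d/2}\,\Gamma(-p)}\qquad(p\text{ not an integer}).
\]

\begin{theorem}\label{t1}
Let $p>1$, $c\neq0$, $\mu=\lambda(p)/p$ and $\phi(x,t)=e^{-x}\psi_{p,c}(xe^{-\mu t})$.

{\rm(i)} If $p$ is not an integer and $c\kappa_p>0$, there is $t_0$ such that, for $t\geq t_0$, $\phi(\cdot,t)$ is the Fourier transform of a smooth, strictly positive probability density $f(\cdot,t)$ with $\int|v|^2f(v,t)dv=d$. Moreover,
\begin{equation}\label{ratio}
\lim_{t\to+\infty}\ \sup_{v\in\R^d}\left|\frac{f(v,t)}{M(v)+c\kappa_p\,e^{-\lambda(p)t}(1+|v|)^{-d-2p}}-1\right|=0 .
\end{equation}

{\rm(ii)} In all other cases, there is no $t$ for which $\phi(\cdot,t)$ is the Fourier transform of a probability measure.
\end{theorem}

\subsection{Rates and tails of arbitrary profiles}
The next statement assumes no expansion of the profile, and no moment beyond the energy.

\begin{theorem}\label{t2}
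A profile with rate $\mu$ and tail index $\sigma$ exists if and only if one of the following holds:

{\rm(a)} $1<\sigma<+\infty$, $\sigma$ is not an integer, and $\mu=\lambda(\sigma)/\sigma$;

{\rm(b)} $\sigma=+\infty$ and $\mu=\mu_B$.

\noindent In particular, a profile with rate $\mu$ exists if and only if $0<\mu\leq\mu_*$.
\end{theorem}

For example, if $G$ is the Lebesgue measure, then $\lambda(q)=(q-1)/(q+1)$, $p_*=1+\sqrt2$, $\mu_B=1/6$ and $\mu_*=3-2\sqrt2$.

\subsection{Profiles with all moments finite}
For a profile $F$ we introduce the normalized moments
\[
m(q):=\frac{1}{g(q)}\int|v|^{2q}F(dv),\qquad g(q):=\int|v|^{2q}M(v)dv=\frac{2^q\,\Gamma(q+d/2)}{\Gamma(d/2)} .
\]

\begin{theorem}\label{t3}
Let $F$ be a profile with all moments finite. Then $\mu=\mu_B$ and $m(2)<1$. With $a:=\sqrt{1-m(2)}$, one has
\begin{equation}\label{lower}
\int e^{k\cdot v}F(dv)\geq\Big(1+\frac{a|k|^2}{2}\Big)e^{(1-a)|k|^2/2}\quad(k\in\R^d),\qquad m(3)\geq1-3a^2+2a^3 .
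\end{equation}
Furthermore, $F$ is the BKW profile $F_a$ as soon as one of the following conditions holds:

{\rm(i)} $m(3)=1-3a^2+2a^3$;

{\rm(ii)} $\int e^{k\cdot v}F(dv)\leq e^{|k|^2/2}$ for every $k$;

{\rm(iii)} $G$ is a multiple of the Lebesgue measure.
\end{theorem}

\subsection{Comparison with earlier results}
For $0<p<1$ the energy is infinite. The self-similar solution is then a limit of dilations of nonnegative solutions, and it inherits their sign; see \cite{BC02} and \cite{BCG09}. The same reasoning applies to inelastic collisions. It does not apply to (\ref{ss}), because the rescaling which exhibits $\psi$ includes a division by $e^{-x}$, and this destroys positive definiteness. Indeed, a nonconstant $\psi$ with $\psi'(0)=0$ is never a characteristic function. We obtain positivity instead from an estimate of the density which is uniform in $v$. As far as we know, the BKW solution was the only nonstationary solution of the form (\ref{ss}) with finite energy whose nonnegativity had been established.

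For a class of Maxwell models which includes the inelastic ones, \cite{BG06} prove that no positive self-similar solution has all moments finite. Theorem \ref{t2} gives the corresponding picture for elastic collisions: exactly one rate is compatible with finiteness of all moments.

The sign of the similarity solutions with all moments finite is an old question; see \cite{BaCo80} and \cite{Ernst81}. Theorem \ref{t3} rules out, for every kernel, all those of order $p\geq3$. It also rules out all the solutions $1+u_2x^2+u_3x^3+\cdots$ with rate $\mu_B$, except those with $u_2<0$ and a sixth moment at least as large as the BKW one. In case (iii) we rely on the reduction of the moment equations to the Weierstrass equation, which belongs to the classical theory of this model and is not new. For a general kernel, our uniqueness result is incomplete: we believe that (ii) always holds, but we have not proved it. Theorems \ref{t1} and \ref{t2} do not depend on this point.

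\section{Expansions and comparison results for the profile equation}\label{s3}

We first construct the functions $\psi_{p,c}$ and invert their Fourier transform. Next we study the moments of an arbitrary profile. Finally we deal with positive entire solutions of (\ref{prof}). The letter $C$ denotes constants which may change from line to line.

\begin{lemma}\label{l:basic}
{\rm(i)} Let $0<\mu\leq\mu_*$. There is $c_0>0$ such that $|h(q)|\geq c_0\re q$ whenever $\re q\geq p^++1/4$.

{\rm(ii)} For real $a,b\geq1$,
\[
\Gamma(a+b+1)H(a,b)\leq\mu_B\,(a+b)\,\Gamma(a+1)\Gamma(b+1).
\]

{\rm(iii)} If a sequence $w_n\geq0$ satisfies $w_n\leq C\sum_{j=1}^{n-1}w_jw_{n-j}$ for all large $n$, then $w_n\leq A_0^n$ for some $A_0\geq1$ and all $n\geq1$.
\end{lemma}

{\it Proof.} (i) Let $a=\re q>p^+$. Since $h(p^+)=0$,
\[
h(q)=(q-p^+)\Big\{\mu-2\int s^{p^+}\int_s^1r^{q-p^+-1}dr\,G(ds)\Big\}.
\]
The modulus of the expression in braces is not smaller than its value at $q=a$, which is $h(a)/(a-p^+)>0$. Therefore $|h(q)|\geq h(a)$. The ratio $h(a)/a$ is continuous and positive on $[p^++1/4,+\infty)$, and it tends to $\mu$.

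(ii) For $\alpha,\beta\geq0$ put
\[
\pi(\alpha,\beta):=\frac{\Gamma(\alpha+\beta+1)}{\Gamma(\alpha+1)\Gamma(\beta+1)}s^\alpha(1-s)^\beta .
\]
Then $\pi(\alpha,\beta)\leq1$. This is clear for $\alpha=0$. For $\alpha>0$ it follows from
\[
\frac{s^\alpha(1-s)^\beta}{\alpha}\leq\int_0^1r^{\alpha-1}(1-r)^\beta dr=\frac{\Gamma(\alpha)\Gamma(\beta+1)}{\Gamma(\alpha+\beta+1)} .
\]
Since $a+b-1\leq ab$, we get
\[
\pi(a,b)=\frac{(a+b)(a+b-1)}{ab}\,s(1-s)\,\pi(a-1,b-1)\leq(a+b)s(1-s),
\]
and it remains to integrate with respect to $G$.

(iii) We may assume $C\geq1$. Let $T_n\leq4^n$ be the number of binary trees with $n$ leaves. For every $W>0$, the sequence $\bar w_n=C^{n-1}W^nT_n$ satisfies the recursion with equality. If $W$ is large, then $w_n\leq\bar w_n$ for the finitely many initial indices, and hence for all $n$ by induction. \fine

Like the sums of \cite{Wild51} and \cite{McKean66}, the expansion (\ref{series}) is a sum over binary trees. Normalizing its coefficients by Gamma factors is customary; see \cite{BC02}. To include the resonant case, we allow each term to be a mixture of complex powers.

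\begin{proposition}\label{p:series}
For every $p>1$ and $c\neq0$, the series {\rm(\ref{series})} defines a real solution $\psi_{p,c}(x)=1+cx^p+R(x)$ of {\rm(\ref{prof})}, with $\mu=\lambda(p)/p$. There is $A$ such that
\begin{equation}\label{Rbound}
|(x\partial_x)^jR(x)|\leq C_j\,x^{p+1/2}e^{Ax}\qquad(x>0,\ j=0,1,2,\dots).
\end{equation}
\end{proposition}

{\it Proof.} We define complex measures $\nu_n$ with compact support, and we set $V_n(x)=\int x^q\nu_n(dq)$. Let $\nu_1=c\delta_p$. Given $\nu_1,\dots,\nu_{n-1}$, let $\tilde\nu_n$ be the image under $(q_1,q_2)\mapsto q_1+q_2$ of
\[
\sum_{j=1}^{n-1}H(q_1,q_2)\,\nu_j(dq_1)\nu_{n-j}(dq_2).
\]
Thus $\sum_jB(V_j,V_{n-j})=\int x^q\tilde\nu_n(dq)$. If $h$ does not vanish on the support of $\tilde\nu_n$, we put $\nu_n=-\tilde\nu_n/h$, and the $n$-th equation in (\ref{series}) holds. If $p$ is not resonant, this defines all the $\nu_n$, and $\nu_n$ is a multiple of $\delta_{np}$.

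Suppose now that $n_0p=p^+$ with $n_0\geq2$. The same rule applies for $n<n_0$, and $\tilde\nu_{n_0}=\gamma\delta_{p^+}$ for some real $\gamma$. By ($F_1$), $h'(p^+)\neq0$, and $\CL(x^{p^+}\log x)=h'(p^+)x^{p^+}$. We therefore take
\[
V_{n_0}(x)=-\frac{\gamma}{h'(p^+)}\,x^{p^+}\log x=-\frac{\gamma}{h'(p^+)}\,\frac1{2\pi i}\oint_{|q-p^+|=1/2}\frac{x^q\,dq}{(q-p^+)^2},
\]
which defines $\nu_{n_0}$. By induction, for $n>n_0$ the measures $\tilde\nu_n$ and $\nu_n$ are carried by the disc $|q-np|\leq\lfloor n/n_0\rfloor/2$. On this disc
\[
\re q\geq n\Big(p-\frac1{2n_0}\Big)\geq p^++p-\frac34\geq p^++\frac14 .
\]
So $h$ does not vanish there, by Lemma \ref{l:basic}(i), and the general rule applies again. The construction respects complex conjugation, hence each $V_n$ is real.

In both cases $\nu_n$ is carried by $\{|q-np|\leq n/4\}$. For $n\geq2$ and $q$ in this disc, the number $a=\re q$ satisfies
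\begin{equation}\label{supp}
a\geq b:=p+\tfrac12,\qquad n\leq2a,\qquad|q|\leq2a .
\end{equation}
Put $w_n=\int\Gamma(\re q+1)|\nu_n|(dq)$. Since $|H(q_1,q_2)|\leq H(\re q_1,\re q_2)$, parts (i) and (ii) of Lemma \ref{l:basic} give
\[
w_n\leq\frac{\mu_B}{c_0}\sum_{j=1}^{n-1}w_jw_{n-j}
\]
for all large $n$. By part (iii), $w_n\leq A_0^n$.

Let $A=e(2A_0)^2$. We use two elementary inequalities: $z^\alpha\leq\Gamma(\alpha+1)e^z$ for $z,\alpha\geq0$, and $\Gamma(a+1)\geq\Gamma(a-b+1)$ for $a\geq b\geq1$. Together with (\ref{supp}) they yield
\[
\frac{|q|^jx^a}{\Gamma(a+1)}\leq(2a)^j\,x^bA^{b-a}e^{Ax}\leq2^jj!\,A^b\,(2A_0)^{-n}x^be^{Ax}.
\]
Hence $|(x\partial_x)^jV_n(x)|\leq C_j2^{-n}x^be^{Ax}$ for $n\geq2$, which proves (\ref{Rbound}).

In particular, $\sum V_n$ converges absolutely in $C^1[0,X]$ for every $X$. If $u(0)=w(0)=0$, then $|\CL u|\leq C\|u'\|_\infty$ and $|B(u,w)|\leq C\|u'\|_\infty\|w'\|_\infty$ on $[0,X]$. So the equations in (\ref{series}) can be added up, and this gives (\ref{profV}). \fine

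In what follows, $\Omega(z)$ is the average of $\cos(\sqrt{2z}\,\omega_1)$ over $\omega\in S^{d-1}$. The functions $\Omega$ and $\Omega'$ are bounded on $[0,+\infty)$. The transform of an isotropic measure $F$ is
\begin{equation}\label{omega}
\phi(x)=\int\Omega(x|v|^2)F(dv),\qquad\text{and}\qquad\Omega(z)=\sum_{n\geq0}\frac{(-z)^n}{n!\,g(n)} .
\end{equation}

\begin{proposition}\label{p:inv}
Let $p>1$ be a non-integer and let $0<\eps\leq1/(2A)$. Then $e^{-x}\psi_{p,c}(\eps x)$ is the Fourier transform of a smooth function $f_\eps$, and
\begin{equation}\label{inv}
|f_\eps(v)-M(v)-c\,\eps^pK_p(v)|\leq C\eps^{p+1/2}(1+|v|)^{-d-2p-1}.
\end{equation}
Here $C$ and the bounded function $K_p$ do not depend on $\eps$, and $K_p(v)\sim\kappa_p|v|^{-d-2p}$ as $|v|\to+\infty$.
\end{proposition}

{\it Proof.} By (\ref{Rbound}), $e^{-x}\psi_{p,c}(\eps x)$ decays exponentially, so its inverse transform $f_\eps$ is smooth. Let $K_p$ be the inverse transform of $x^pe^{-x}$. Termwise integration of the series in (\ref{omega}) gives
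\[
K_p(v)=\frac{\Gamma(p+d/2)}{(2\pi)^{d/2}\Gamma(d/2)}\ {}_1F_1\Big(p+\frac d2;\frac d2;-\frac{|v|^2}2\Big).
\]
Its behaviour at infinity follows from the classical formula ${}_1F_1(\alpha;\beta;-z)\sim\Gamma(\beta)z^{-\alpha}/\Gamma(\beta-\alpha)$ as $z\to+\infty$. This is valid when $\beta-\alpha$ is not a nonpositive integer; see Chapter 13 of \cite{NIST}.

It remains to bound the inverse transform of $\rho(k):=e^{-x}R(\eps x)$. Put $b=p+1/2$. From (\ref{Rbound}) and $\eps A\leq1/2$ we get $|(x\partial_x)^j\rho|\leq C_j\eps^bx^be^{-x/4}$. Therefore, for every multi-index $\alpha$,
\[
|\partial_k^\alpha\rho(k)|\leq C_\alpha\,\eps^b\,|k|^{2b-|\alpha|}e^{-|k|^2/8}\qquad(k\neq0).
\]
Split $\rho$ by a smooth dyadic partition of unity, and fix an integer $N>d+2b$. Integrating by parts either $0$ or $N$ times, we see that the piece supported where $2^{l-1}\leq|k|\leq2^{l+1}$ has an inverse transform bounded by
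\[
C\eps^b\,2^{l(d+2b)}\min\{1,(2^l|v|)^{-N}\}\exp(-4^l/32).
\]
The sum over $l\in\mathbb Z$ is at most $C\eps^b(1+|v|)^{-d-2b}$. \fine

We turn to arbitrary profiles. Call $a$ \emph{admissible} if $a=1$ or $1\leq a<\sigma$. For such $a$, the difference between $\Omega(z)$ and its Taylor polynomial of degree $\lfloor a\rfloor$ is $O(z^a)$ on the whole half-line. So (\ref{omega}) gives
\[
\phi(x)=\sum_{0\leq n\leq a}\frac{m(n)(-x)^n}{n!}+O(x^a).
\]
Since $m(0)=m(1)=1$, there are numbers $u_n$, independent of $a$, such that
\begin{equation}\label{taylor}
V(x)=P_a(x)+O(x^a)\quad(0\leq x\leq1),\qquad P_a(x):=\sum_{2\leq n\leq a}u_nx^n .
\end{equation}

\begin{proposition}\label{p:tail}
Let $F$ be a profile. Then
\begin{equation}\label{rec}
h(n)u_n+\sum_{j=2}^{n-2}H(j,n-j)u_ju_{n-j}=0\qquad(2\leq n<\sigma).
\end{equation}
If $\sigma<+\infty$, then $h(\sigma)=0$ and $\sigma$ is not an integer.
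\end{proposition}

{\it Proof.} For $u=O(x)$ put $\tilde u(q)=\int_0^1u(x)x^{-q-1}dx$, $\re q<1$. If $u$ is the sum of an entire function and a term $O(x^a)$, then $\tilde u$ continues meromorphically to $\re q<a$. Its poles there are simple and lie at integers, and the residue at $n$ is minus the coefficient of $x^n$.

Let $U=B(V,V)$ and $Z=(e^{-x}-1)V$. By (\ref{taylor}), for every admissible $a$,
\[
U=B(P_a,P_a)+O(x^{a+1}),\qquad Z=(e^{-x}-1)P_a+O(x^{a+1}).
\]
Hence $\tilde U$ and $\tilde Z$ are meromorphic in $\re q<\sigma+1$, with at most simple poles at integers.

Let $\eta<\re q<1$. Multiply (\ref{profV}) by $x^{-q-1}$ and integrate over $(0,1)$. Fubini's theorem applies, because $|V(sx)+V((1-s)x)-V(x)|\leq Cs(1-s)x$. The result is
\begin{equation}\label{mellin}
h(q)\tilde V(q)+\tilde U(q)=2\int\!\!\int_s^1\Big(\frac sx\Big)^qV(x)\frac{dx}x\,G(ds)-\mu V(1).
\end{equation}
For $\re q>\eta$ the inner integral is bounded by $C\int_s^1(s/x)^\eta dx\leq Cs^\eta(1-s)$. So the right-hand side is holomorphic in this half-plane. It follows that $\tilde V$ is meromorphic in $\re q<\sigma+1$. Taking residues at an integer $n<\sigma$ gives (\ref{rec}).

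Assume $\sigma<+\infty$. For $0<\re q<1$, (\ref{omega}) and a change of variables show that $\int_0^\infty(\phi(x)-1)x^{-q-1}dx$ equals $m(q)$ times a function of $q$ which does not depend on $F$. The case $F=M$ identifies this function as $\Gamma(-q)$. Since $\phi-e^{-x}=V+Z$, we obtain
\[
m(q)-1=\frac1{\Gamma(-q)}\Big\{\tilde V(q)+\tilde Z(q)+\int_1^\infty(\phi(x)-e^{-x})x^{-q-1}dx\Big\}.
\]
The right-hand side is meromorphic in $0<\re q<\sigma+1$. By ($F_3$), applied to the law of $\log|v|^2$ on $\{|v|>1\}$, it must have a pole at $q=\sigma$.

If $\sigma$ is not an integer, then $\tilde V$ has a pole at $\sigma$ while $\tilde U$ has none. By (\ref{mellin}), $h(\sigma)=0$.

Suppose that $\sigma$ is an integer. Since $1/\Gamma(-q)$ vanishes at $\sigma$, the function $\tilde V$ has a pole of order at least two there. Then (\ref{mellin}) forces $h(\sigma)=0$. In particular $\sigma\geq2$, because $h(1)=\mu\neq0$. By ($F_1$) the zero $\sigma$ is simple, so $\tilde U$ has a pole at $\sigma$. This means that $B(P_a,P_a)$, for $a$ close to $\sigma$, contains the monomial $x^\sigma$. Consequently the least index $r$ with $u_r\neq0$ satisfies $2\leq r\leq\sigma-2$. By (\ref{rec}), $h(r)=0$. Now ($F_1$) gives $r<p_*<3$, hence $r=2$ and $\sigma=3$. This contradicts $r\leq\sigma-2$. \fine

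We call $\chi$ a \emph{positive entire solution} if it is a nonconstant entire function
\[
\chi(y)=1+\sum_{n\geq2}b_ny^n
\]
which is strictly positive on $[0,+\infty)$ and satisfies $\CN[\chi]=0$. Its coefficients obey the recursion (\ref{rec}) for all $n\geq2$.

\begin{proposition}\label{p:entire}
Let $F$ be a profile with $\sigma=+\infty$. Then $\psi$ extends to an entire function of exponential type, and $\chi(y):=\psi(-y)$ is a positive entire solution. It satisfies
\begin{equation}\label{laplace}
\chi(y)=e^{-y}\int e^{k\cdot v}F(dv)=e^{-y}\sum_{n\geq0}\frac{m(n)y^n}{n!}\qquad(y=|k|^2/2).
\end{equation}
\end{proposition}

{\it Proof.} If all the $u_n$ vanished, $F$ would have the moments of $M$, and then $F=M$. So there is a least $r$ with $u_r\neq0$. By (\ref{rec}), $h(r)=0$, whence $0<\mu\leq\mu_*$. Apply Lemma \ref{l:basic} to $w_n=n!|u_n|$, with $w_1=0$. It gives $n!|u_n|\leq A_0^n$, and therefore $m(n)\leq(1+A_0)^n$.

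The series in (\ref{omega}) can thus be integrated term by term for every complex $x$. This shows that $\phi$ is entire of exponential type, and it proves (\ref{laplace}). In particular $\chi>0$ on $[0,+\infty)$. Finally, $\CN[\psi]$ is entire and vanishes on the positive axis, so $\CN[\chi](y)=\CN[\psi](-y)=0$. \fine

The remaining arguments are a form of the sliding method; see \cite{BN91}. They rest on the following observation.

\begin{lemma}\label{l:touch}
Let $\chi$ be a positive entire solution. Let $w\in C^1[0,+\infty)$ satisfy $w(0)=1$ and $\CN[w]>0$ on $(0,+\infty)$, and suppose that $\{w>0\}$ is an interval. If $w\leq\chi$ on $[0,+\infty)$, then $w<\chi$ on $(0,+\infty)$.
\end{lemma}

{\it Proof.} Suppose that $w(y_0)=\chi(y_0)$ with $y_0>0$. Then $w'(y_0)=\chi'(y_0)$, and $0<w\leq\chi$ on $[0,y_0]$. Hence $0=\CN[\chi](y_0)\geq\CN[w](y_0)>0$, which is absurd. \fine

\begin{proposition}\label{p:b2}
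If $\chi$ is a positive entire solution, then $b_2<0$ and $\mu=\mu_B$.
\end{proposition}

{\it Proof.} Let $r$ be the least index with $b_r\neq0$. Then $h(r)=0$, and so $0<\mu\leq\mu_*$. It suffices to exclude the case $r\geq3$ and the case $r=2$, $b_2>0$. Put $q=p_*$ in the former and $q=2$ in the latter. In both, $h(q)\leq0$, and $W:=\chi-1$ satisfies $\liminf_{y\downarrow0}W(y)/y^q\geq0$.

{\it Step 1: $W\geq0$.} Otherwise $\alpha:=\sup_{y>0}(-W(y)/y^q)$ is positive. Since $W>-1$, the supremum is attained at some $y_0>0$. The function $w(y)=1-\alpha y^q$ lies below $\chi$ and touches it at $y_0$. But
\[
\CN[w](y)=-\alpha h(q)y^q+\alpha^2H(q,q)y^{2q}>0,
\]
in contradiction with Lemma \ref{l:touch}.

{\it Step 2: $W$ is bounded.} By Step 1, $b_r>0$ and $\CL W=-B(W,W)\leq0$. Fix $N>\max\{r,p^+\}$, so that $h(N)>0$, and put $\zeta(y)=W(y)/y^N$. Then $\zeta'<0$ near the origin. Suppose that $\zeta'$ has a first zero $y_0$. The function $E(y)=W(y)-\zeta(y_0)y^N$ is positive on $(0,y_0)$, and $E(y_0)=E'(y_0)=0$. So $\CL E(y_0)>0$, and
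\[
\CL W(y_0)>\zeta(y_0)h(N)y_0^N\geq0,
\]
which is impossible. Hence $\zeta$ is strictly decreasing. It follows that $W>0$, $yW'\leq NW$, and $W(sy)\geq s^NW(y)$ for $0<s<1$. Inserting the last inequality in (\ref{profV}), we get
\[
\mu yW'\leq\lambda(N)W-H(N,N)W^2 .
\]
As $W(0)=0$, this implies $W\leq\lambda(N)/H(N,N)$.

{\it Step 3.} The integral $I=\int_0^\infty W(y)y^{-2}dy$ is finite and positive, and an integration by parts gives $\int_0^\infty W'(y)y^{-1}dy=I$. From $|W'|\leq2NW/y-W'$ we deduce that $J=\int_0^\infty|W'(y)|y^{-1}dy$ is finite. For $s\leq1/2$,
\[
\int_0^\infty|W(sy)+W((1-s)y)-W(y)|\,y^{-2}dy\leq s(I+J),
\]
and a symmetric bound holds for $s\geq1/2$. Without the absolute value, the integral equals $sI+(1-s)I-I=0$. By Fubini's theorem, $\int_0^\infty\CL W(y)y^{-2}dy=\mu I>0$. This contradicts $\CL W\leq0$. \fine

For $a>0$ write $\chi_a(y)=(1+ay)e^{-ay}=1-a^2y^2/2+a^3y^3/3-\cdots$. By ($F_2$), this is a positive entire solution when $\mu=\mu_B$.

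\begin{proposition}\label{p:bkw}
Let $\chi$ be a positive entire solution and let $a=\sqrt{-2b_2}$. Then $\chi\geq\chi_a$ on $[0,+\infty)$, and $b_3\geq a^3/3$. If $b_3=a^3/3$, or if $\chi\leq1$ on $[0,+\infty)$, then $\chi=\chi_a$.
\end{proposition}

{\it Proof.} We have $\mu=\mu_B$, and after a dilation we may assume $a=1$. For $\eps>0$ let
\[
w(y)=(1+y-\eps y^3)e^{-y}.
\]
This function is positive on an interval $[0,y_\eps)$ and negative beyond $y_\eps$. Using $h(3)=0$ and $\mu_B-2H(3,1)=2H(2,2)$, one computes
\[
\CN[w](y)=e^{-y}\{2\eps H(2,2)y^4+\eps^2H(3,3)y^6\}>0 .
\]
So Lemma \ref{l:touch} applies to every dilation of $w$. Consider the closed set
\[
S=\{r\geq1:\ w(ry)\leq\chi(y)\text{ for all }y\geq0\}.
\]
On $[0,y_\eps]$ we have $w(y)\leq1-c_1y^2$ and $\chi(y)\geq1-c_2y^2$, with positive constants $c_1,c_2$. Hence $S$ contains all large $r$.

Let $r_*=\min S$, and suppose that $r_*>1$. The function $(\chi(y)-w(ry))/y^2$ extends continuously to $(y,r)\in[0,y_\eps]\times[1,+\infty)$. For $r=r_*$ it equals $(r_*^2-1)/2>0$ at $y=0$, and it is positive for $y>0$ by Lemma \ref{l:touch}. Therefore it stays positive on $[0,y_\eps]$ for $r$ close to $r_*$. For $y\geq y_\eps$ and $r\geq1$ we have $w(ry)\leq0<\chi(y)$. Thus $S$ contains numbers smaller than $r_*$, a contradiction. So $w\leq\chi$. Letting $\eps\downarrow0$ gives $\chi\geq\chi_1$, and in particular $b_3\geq1/3$.

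If $b_3=1/3$, then $\chi=\chi_1$, since $h(n)\neq0$ for $n\geq4$ and (\ref{rec}) determines all further coefficients.

Finally, assume $\chi\leq1$. The function $D=\chi-\chi_1$ is nonnegative and bounded, and it is $O(y^3)$ at the origin. Subtracting the equations for $\chi$ and $\chi_1$, we find
\[
\CL D=B(D,\,2-\chi-\chi_1)\geq0 .
\]
If $D\not\equiv0$, then $D(y)/y^2$ has a positive maximum $\alpha$. Let $y_0$ be the smallest point where it is attained. The function $E(y)=D(y)-\alpha y^2$ is negative on $(0,y_0)$, and $E(y_0)=E'(y_0)=0$. Since $h(2)=0$, we get $\CL D(y_0)=\CL E(y_0)<0$, a contradiction. \fine

\section{Appendix}

Here we deduce the theorems of Section \ref{s2} from the above propositions. Theorem \ref{t3} comes first, because it is used for the other two.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} Let $\chi$ be the positive entire solution given by Proposition \ref{p:entire}. From (\ref{laplace}),
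\[
b_2=\frac{m(2)-1}2,\qquad b_3=\frac{m(3)-3m(2)+2}6 .
\]
Proposition \ref{p:b2} gives $\mu=\mu_B$ and $m(2)<1$. Proposition \ref{p:bkw} gives (\ref{lower}). Condition (i) means $b_3=a^3/3$, and condition (ii) means $\chi\leq1$. Under either of them $\chi=\chi_a$, that is, $F=F_a$.

Assume (iii). Multiplying $G$ and $\mu$ by a constant, we may take $G$ to be the Lebesgue measure. Then $h(n)=(n-2)(n-3)/(6(n+1))$ and $H(j,n-j)=j!(n-j)!/(n+1)!$. So (\ref{rec}) says that the function
\[
z(\tau):=-\sum_{n\geq2}n!\,b_n\tau^{n-2}
\]
solves $z''=6z^2$ near $\tau=0$, with $z(0)=a^2$ and $z'(0)=-6b_3$. For small $\tau>0$,
\begin{equation}\label{zlap}
1-\tau^2z(\tau)=\frac1\tau\int_0^\infty\chi(y)e^{-y/\tau}dy>0 .
\end{equation}
Let $\tau_*$ be the supremum of the $\tau$ for which the integral converges. Formula (\ref{zlap}) extends $z$ to $(0,\tau_*)$ as an analytic solution of $z''=6z^2$, with $z\leq\tau^{-2}$.

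Suppose that $\tau_*<+\infty$. Near $\tau_*$ the convex function $z$ is bounded above, and hence bounded. Then $z''$ and $z'$ are bounded too. So the solution of the differential equation continues analytically across $\tau_*$, which contradicts ($F_3$).

Thus $z$ is convex and bounded above on $[0,+\infty)$, and therefore nonincreasing. Then $6\int_0^\infty z^2\leq-z'(0)$, which forces $z\to0$ and $z'\to0$ at infinity. The first integral $(z')^2-4z^3$ consequently vanishes. At $\tau=0$ this reads $36b_3^2=4a^6$. As $b_3>0$, we obtain $b_3=a^3/3$, which is condition (i). \fine

\noindent{\bf Proof of Theorem \ref{t1}.} Put $\eps=e^{-\mu t}$, so that $\eps^p=e^{-\lambda(p)t}$. Suppose first that $p$ is not an integer, and let $f(\cdot,t)=f_\eps$ as in Proposition \ref{p:inv}. Write $k_p(v)=\kappa_p(1+|v|)^{-d-2p}$.

Let $c\kappa_p>0$ and fix $\delta>0$. Choose $L$ such that $|K_p-k_p|\leq\delta|k_p|$ for $|v|\geq L$. By (\ref{inv}),
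\[
|f_\eps-M-c\eps^pk_p|\leq(\delta+C\eps^{1/2})\,c\eps^pk_p\qquad(|v|\geq L).
\]
For $|v|\leq L$ the left-hand side is $O(\eps^p)$, while $M$ is bounded away from zero. Since $\delta$ is arbitrary, (\ref{ratio}) follows. In particular $f(\cdot,t)>0$ for large $t$. Its mass is $1$ and its second moment is $d$, because $\psi_{p,c}(0)=1$ and $\psi_{p,c}'(0)=0$. This proves (i).

If $c\kappa_p<0$, then (\ref{inv}) shows that, for every large $t$, $f(v,t)<0$ when $|v|$ is large. By (\ref{ou}), $\phi(\cdot,t)$ cannot be a characteristic function at any time.

Suppose now that $p$ is an integer. By ($F_1$) it is not resonant, and $\psi_{p,c}$ is an entire function of $x^p$. If $\phi(\cdot,t)$ were a characteristic function, it would be smooth in $k$, and so it would be the transform of a profile with all moments finite. The corresponding $\chi$ has $b_2=0$ if $p\geq3$, and $b_3=0$ if $p=2$. Theorem \ref{t3} excludes both possibilities. \fine

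\noindent{\bf Proof of Theorem \ref{t2}.} Necessity follows from Proposition \ref{p:tail} when $\sigma<+\infty$, and from Theorem \ref{t3} when $\sigma=+\infty$.

Conversely, in case (a) take $p=\sigma$ and $c=\kappa_p$ in Theorem \ref{t1}. For large $t$, the density $f(\cdot,t)$ is a profile with rate $\lambda(\sigma)/\sigma$, and by (\ref{ratio}) its tail index is $\sigma$. Case (b) is realized by the profiles $F_a$ of ($F_2$).

Finally, all these rates lie in $(0,\mu_*]$. If $0<\mu\leq\mu_*$, then ($F_1$) provides $p\in(1,p_*]$ with $\lambda(p)/p=\mu$. Either $p$ is not an integer, and (a) applies, or $p=2$, and (b) applies. \fine

\begin{thebibliography}{99}

\bibitem[{Barnsley and Cornille(1980)}]{BaCo80}
Barnsley, M. and Cornille, H. (1980). On a class of solutions of the Krook--Tjon--Wu model of the Boltzmann equation. \textit{J. Math. Phys.} {\bf 21} 1176--1193.

\bibitem[{Berestycki and Nirenberg(1991)}]{BN91}
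Berestycki, H. and Nirenberg, L. (1991). On the method of moving planes and the sliding method. \textit{Bol. Soc. Brasil. Mat.} {\bf 22} 1--37.

\bibitem[{Bobylev(1975)}]{Bob75}
Bobylev, A.~V. (1975). Exact solutions of the Boltzmann equation. \textit{Dokl. Akad. Nauk SSSR} {\bf 225} 1296--1299.

\bibitem[{Bobylev(1984)}]{Bob84}
Bobylev, A.~V. (1984). Exact solutions of the nonlinear Boltzmann equation and the theory of relaxation of a Maxwellian gas. \textit{Theoret. Math. Phys.} {\bf 60} 820--841.

\bibitem[{Bobylev and Cercignani(2002)}]{BC02}
Bobylev, A.~V. and Cercignani, C. (2002). Self-similar solutions of the Boltzmann equation and their applications. \textit{J. Statist. Phys.} {\bf 106} 1039--1071.

\bibitem[{Bobylev and Cercignani(2003)}]{BC03}
Bobylev, A.~V. and Cercignani, C. (2003). Self-similar asymptotics for the Boltzmann equation with inelastic and elastic interactions. \textit{J. Statist. Phys.} {\bf 110} 333--375.

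\bibitem[{Bobylev et~al.(2009)}]{BCG09}
Bobylev, A.~V., Cercignani, C. and Gamba, I.~M. (2009). On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models. \textit{Comm. Math. Phys.} {\bf 291} 599--644.

\bibitem[{Bobylev and Gamba(2006)}]{BG06}
Bobylev, A.~V. and Gamba, I.~M. (2006). Boltzmann equations for mixtures of Maxwell gases: exact solutions and power like tails. \textit{J. Stat. Phys.} {\bf 124} 497--516.

\bibitem[{Ernst(1981)}]{Ernst81}
Ernst, M.~H. (1981). Nonlinear model-Boltzmann equations and exact solutions. \textit{Phys. Rep.} {\bf 78} 1--171.

\bibitem[{Krook and Wu(1976)}]{KW76}
Krook, M. and Wu, T.~T. (1976). Formation of Maxwellian tails. \textit{Phys. Rev. Lett.} {\bf 36} 1107--1109.

\bibitem[{McKean(1966)}]{McKean66}
McKean, Jr., H.~P. (1966). Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas. \textit{Arch. Rational Mech. Anal.} {\bf 21} 343--367.

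\bibitem[{Morimoto et~al.(2017)}]{MYZ17}
Morimoto, Y., Yang, T. and Zhao, H. (2017). Convergence to self-similar solutions for the homogeneous Boltzmann equation. \textit{J. Eur. Math. Soc.} {\bf 19} 2241--2267.

\bibitem[{Olver et~al.(2010)}]{NIST}
Olver, F.~W.~J., Lozier, D.~W., Boisvert, R.~F. and Clark, C.~W., eds. (2010). \textit{NIST Handbook of Mathematical Functions}. Cambridge University Press, Cambridge.

\bibitem[{Widder(1941)}]{Widder}
Widder, D.~V. (1941). \textit{The Laplace Transform}. Princeton University Press, Princeton.

\bibitem[{Wild(1951)}]{Wild51}
Wild, E. (1951). On Boltzmann's equation in the kinetic theory of gases. \textit{Proc. Cambridge Philos. Soc.} {\bf 47} 602--609.

\end{thebibliography}

\end{document}
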